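\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\io}{\int_\Omega}
\newcommand{\bom}{\overline{\Omega}}
\newcommand{\pO}{\partial\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\ug}{\underline{\gamma}}
\newcommand{\og}{\overline{\gamma}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\Hn}{\mathcal{H}_n}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\title{Well-posedness and uniform stabilization in a degenerate haptotaxis model under the optimal integrability condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
This paper deals with the no-flux problem for
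\[
 u_t=\big(d(x)u\big)_{xx}-\big(d(x)uw_x\big)_x,\qquad w_t=-ug(w),
\]
in a bounded interval $\Omega$, where $d\ge0$ is only bounded and measurable.

Under the sole assumption $\io\frac1d<\infty$, we prove that there is a unique global solution whenever $u_0\ge 0$ is a finite measure and $w_0\ge0$ is bounded. At every positive time $u$ lies between two positive multiples of $\frac1d$. As $t\to\infty$, the pair $(du,w)$ converges to $(\mu_\infty,0)$, with a constant $\mu_\infty>0$, uniformly in $\Omega$ and at an explicit exponential rate.

The assumption cannot be weakened. If $d>0$ a.e.\ but $\io\frac1d=\infty$, then measure-valued solutions still exist, but all their mass eventually concentrates at the points near which $\frac1d$ is not integrable, and $w$ does not tend to zero unless $w_0\equiv0$. For $d(x)=|x-x_0|^\theta$ with $1\le\theta<2$, a Dirac mass appears immediately.
\end{abstract}

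\section{Introduction}

Cells which base their random motion on purely local information do not obey Fick's law. In heterogeneous tissue they rather undergo so-called myopic diffusion, which makes them accumulate where their motility is low (\cite{BB}). If this mechanism is combined with haptotaxis, as in the glioma model from \cite{EHS}, and with tissue degradation, then in $\Omega=(0,L)$ one arrives at
\begin{equation}\label{0}
 \left\{\begin{array}{ll}
 u_t=\big(d(x)u\big)_{xx}-\big(d(x)uw_x\big)_x, & x\in\Omega,\ t>0,\\[1mm]
 w_t=-ug(w), & x\in\Omega,\ t>0,\\[1mm]
 \big(d(x)u\big)_x-d(x)uw_x=0, & x\in\pO,\ t>0,\\[1mm]
 u(\cdot,0)=u_0,\quad w(\cdot,0)=w_0. &
 \end{array}\right.
\end{equation}
Here $u$ and $w$ are the densities of cells and tissue, and the zeros of $d$ represent thin obstacles.

Our starting point is the work \cite{W} of Winkler on mild degeneracies, characterized by
\begin{equation}\label{int}
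 \io\frac1d<\infty.
\end{equation}
Assuming in addition that
\begin{equation}\label{old}
 d\in C^0(\bom)\cap C^1(\{d>0\}),\quad u_0\in C^0(\bom),\quad \sqrt{w_0}\in W^{1,2}(\Omega),\quad \io\frac{d_x^2}{d}w_0<\infty,
\end{equation}
he constructed a global weak solution for which, as $t\to\infty$, $u$ converges weakly in $L^1(\Omega)$ to a multiple of $\frac1d$ and $w$ tends to zero uniformly. If moreover $\frac1d\in L\log L(\Omega)$ and $\frac{w_0}{d}\in L^\infty(\Omega)$, he showed that $\ln(du(\cdot,t))$ is bounded for a.e.\ $t>0$. Winkler and Stinner \cite{WS} obtained finer information when $\io\frac1{d^2}<\infty$: then $du$ stays bounded in $L^p(\Omega)$ for finite $p$, and $u$ converges in $L^p(\Omega)$ for $p<2$ and locally uniformly in $\{d>0\}$. These statements include neither uniqueness nor a rate of convergence. Furthermore, the last condition in \eqref{old} forces $w_0$ to vanish at all zeros of $d$ (\cite[Lemma 2.4]{W}), so that it excludes even an initially homogeneous tissue.

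For stronger degeneracies, weak solutions are known to exist if $\sqrt d$ is Lipschitz continuous (\cite{WSu}), and concentration of mass has been found in a related linear equation (\cite{HPW}). Higher-dimensional variants with logistic damping are treated in \cite{Hei}.

\medskip\noindent
{\bf Main results.}\quad
We shall see that \eqref{int} alone yields a complete theory, and that it is also necessary for the behavior found in \cite{W}. Throughout the paper we assume that
\begin{equation}\label{hyp}
 \left\{\begin{array}{l}
 d\in L^\infty(\Omega)\mbox{ is positive a.e.},\\[1mm]
 g\in C^2([0,\infty)),\quad g(0)=0<g'(0),\quad g>0\mbox{ on }(0,\infty),\\[1mm]
 u_0\mbox{ is a nonnegative Borel measure on $\bom$ of mass }m\in(0,\infty),\\[1mm]
 w_0\in L^\infty(\Omega)\mbox{ satisfies $0\le w_0\le M$ with some }M>0.
 \end{array}\right.
\end{equation}
The norm of $L^p(\Omega)$ is denoted by $\|\cdot\|_p$. Since $d$ and $w_0$ need not have derivatives, the flux $(du)_x-duw_x$ is written in the form $e^w(due^{-w})_x$.

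\begin{theo}\label{T1}
Assume \eqref{hyp} and \eqref{int}. Then \eqref{0} has exactly one global generalized solution $(u,w)$ in the sense of Definition \ref{def}. It satisfies $u\in C^0((0,\infty);L^1(\Omega))$ and $\io u(\cdot,t)=m$ for all $t>0$. As $t\searrow0$, $u(\cdot,t)$ converges to $u_0$ weakly-$\star$ as a measure, and weakly in $L^1(\Omega)$ if $u_0\in L^1(\Omega)$. The flux $J:=e^w(due^{-w})_x$ belongs to $L^1(\Omega\times(0,\infty))$, and
\begin{equation}\label{flux}
 \int_0^\infty\!\!\io u\varphi_t+\langle u_0,\varphi(\cdot,0)\rangle=\int_0^\infty\!\!\io J\varphi_x
 \qquad\mbox{for all }\varphi\in C_0^\infty(\bom\times[0,\infty)).
\end{equation}
Moreover, there is $C=C(\Omega,d,g,m,M)>0$ such that if $(\tilde u,\tilde w)$ is the solution with data $(\tilde u_0,w_0)$, where $\tilde u_0$ also has mass $m$, then for all $t>0$,
\begin{equation}\label{lip}
 \Big\|\int_0^t(u-\tilde u)\Big\|_1+\|(w-\tilde w)(\cdot,t)\|_1\le Ce^{Ct}\io\big|u_0([0,x])-\tilde u_0([0,x])\big|\,dx.
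\end{equation}
\end{theo}

Under \eqref{old}, each weak solution in the sense of \cite{W} is a generalized solution (Lemma \ref{cons}). Hence the solution from \cite{W} is unique in the class considered there, and all our results apply to it.

To describe the large time behavior, we let
\[
 \mu_\infty:=\frac{m}{\io\frac1d},\qquad
 \lambda_1:=\min\bigg\{\frac{\io\phi_x^2}{\io\frac{\phi^2}{d}}\ \bigg|\ 0\not\equiv\phi\in W^{1,2}(\Omega),\ \io\frac\phi d=0\bigg\}>0,\qquad
 \nu:=\frac{g'(0)\mu_\infty}{\|d\|_{L^\infty(\{w_0>0\})}},
\]
with $\nu:=\infty$ if $w_0\equiv0$.

\begin{theo}\label{T2}
Under the assumptions of Theorem \ref{T1}, there is $C>0$ such that for all $t\ge1$,
\begin{equation}\label{rate}
 \|du(\cdot,t)-\mu_\infty\|_\infty\le
 \begin{cases} Ce^{-\min\{\lambda_1,\nu\}t}&\mbox{if }\nu\ne\lambda_1,\\ Cte^{-\lambda_1t}&\mbox{if }\nu=\lambda_1,\end{cases}
\end{equation}
and
\begin{equation}\label{wrate}
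 w_0\exp\Big(-\frac{g'(0)\mu_\infty t+C}{d}\Big)\le w(\cdot,t)\le w_0\exp\Big(-\frac{g'(0)\mu_\infty t-C}{d}\Big)\qquad\mbox{a.e.\ in }\Omega.
\end{equation}
In particular, $u(\cdot,t)\to\frac{\mu_\infty}{d}$ exponentially in $L^1(\Omega)$, and in every $L^p(\Omega)$ which contains $\frac1d$.
\end{theo}

Both exponents actually occur. By \eqref{wrate}, $\frac1t\ln\|w(\cdot,t)\|_\infty\to-\nu$ whenever $w_0\not\equiv0$. If $w_0\equiv0$ and $\phi$ is a small minimizer for $\lambda_1$, then $u=(\mu_\infty+e^{-\lambda_1t}\phi)/d$ is a solution.

The singular profile is present from the start, without exceptional times and without further hypotheses.

\begin{theo}\label{T3}
Under the assumptions of Theorem \ref{T1}, $due^{-w}$ is continuous in $\bom\times(0,\infty)$. With $R:=e^M\io\frac1d$, for each $\tau>0$ there is $C(\tau)>0$ such that for all $t\ge\tau$,
\begin{equation}\label{two}
 \frac mR\,e^{-\frac{2LR}{t}}\cdot\frac1d\le u(\cdot,t)\le\frac{C(\tau)}{d}\qquad\mbox{a.e.\ in }\Omega.
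\end{equation}
Thus for every $t>0$ and $p\in[1,\infty]$, we have $u(\cdot,t)\in L^p(\Omega)$ if and only if $\frac1d\in L^p(\Omega)$.
\end{theo}

We finally turn to the necessity of \eqref{int}. This condition fails precisely if the compact set
\[
 N:=\Big\{x\in\bom\ \Big|\ \tfrac1d\mbox{ is not integrable over any neighborhood of $x$ in }\bom\Big\}
\]
is nonempty. In that case Definition \ref{def} allows for a measure $\pi(t)$ of cells trapped in $N$.

\begin{theo}\label{T4}
Assume \eqref{hyp}, and let $\io\frac1d=\infty$. Then \eqref{0} has a global generalized solution $(u,\pi,w)$, and every such solution has the following properties.

(i) There is a measure $\pi_\infty$ on $N$ of mass $m$ such that $u(\cdot,t)\,dx+\pi(t)$ converges weakly-$\star$ to $\pi_\infty$ as $t\to\infty$ outside a null set of times.

(ii) There is $C>0$ such that $w(\cdot,t)\ge w_0\exp\big(-C\dist(\cdot,N)/d\big)$ for all $t>0$.

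(iii) If $\io\frac{|x-x_0|}{d(x)}dx<\infty$ for some $x_0\in\bom$, then $\pi(t)(\{x_0\})>0$ for a.e.\ $t>0$.
\end{theo}

For $d(x)=|x-x_0|^\theta$, Theorems \ref{T1}--\ref{T3} cover all $\theta\in[0,1)$. If $1\le\theta<2$, $u_0\in L^1(\Omega)$ and $w_0\in W^{1,1}(\Omega)$, then by (iii) and Lemma \ref{cons} there is no weak solution in the sense of \cite{W} at all. The condition in (iii) is Feller's accessibility criterion for the linear equation (\cite{Fel}). We make no claim on uniqueness in Theorem \ref{T4}.

\medskip\noindent
{\bf Main ideas.}\quad
The analysis in \cite{W} rests on an energy of the type introduced in \cite{CPZ}, which is not finite for our data. We work instead with $z=due^{-w}$, adapting a substitution that is standard for haptotaxis systems (see e.g.\ \cite{FT}). Since $w$ decreases in time, $z$ admits a universal positive lower bound. Hence the tissue is degraded at a rate of at least the order $\frac1d$, and $\frac wd$ becomes bounded immediately. After that, the equation for $z$ is subcritical (Section \ref{S3}).

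The main difficulty is uniqueness, because these bounds degenerate at $t=0$. The troublesome term in the linearized problem turns out to be essentially a Wronskian of two solutions of the same scalar parabolic equation, one of them with a source. We estimate it in $L^1$ by a weighted version of the area functional of Bianchini and Bressan \cite{BiBr}, whose integrand is the two-particle determinant of Karlin and McGregor \cite{KM} (Section \ref{S4}). As in \cite{BiBr2}, integration along a path of initial data then gives a Lipschitz estimate. It carries over to arbitrary generalized solutions by a unique continuation argument (Lemma \ref{zero}) and a uniqueness result for restricted data (Lemma \ref{tame}). Sections \ref{S6} and \ref{S7} contain the proofs of the qualitative statements.

\section{Generalized solutions}

\subsection{The solution concept}

We fix $D:=\|d\|_\infty+1$ and $A:=e^M$, choose $\og\ge\ug>0$ such that
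\begin{equation}\label{g}
 \ug s\le g(s)\le\og s\qquad\mbox{for all }s\in[0,M],
\end{equation}
and let $G:=\og M$. For $\xi\in[0,M]$ and $s\ge0$ we define $W$ and $B$ by
\[
 W_s=-g(W),\quad W(\xi,0)=\xi,\qquad B(\xi,s):=\int_0^se^{-W(\xi,s')}ds',
\]
so that $\xi e^{-\og s}\le W\le\xi e^{-\ug s}$ and $\frac1A\le B_s\le1$. Given $(u,w)$, we always write
\[
 a:=e^w,\quad b:=e^{-w},\quad\rho:=\frac ad,\quad z:=dbu,\quad S:=\int_0^tu,\quad Z:=\int_0^tz,\quad J:=az_x,
\]
the last whenever $z_x$ is a function. The values of $b$ and $\rho$ at $w=w_0$ are $b_0$ and $\rho_0$. The first equation in \eqref{0} formally reads $(\rho z)_t=(az_x)_x$, or $bU_t=z_x$ for the primitive $U$ of $u$. This suggests the following notion.

\begin{defi}\label{def}
Let $u\in L^1_{loc}(\bom\times[0,\infty))$ and $w\in L^\infty(\Omega\times(0,\infty))$ be nonnegative, and let $(\pi(t))_{t>0}$ be a weakly-$\star$ measurable family of nonnegative measures on $N$. Write
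\[
 \bu(t):=u(\cdot,t)\,dx+\pi(t),\qquad U(x,t):=\bu(t)([0,x]),\qquad U_0(x):=u_0([0,x]).
\]
We call $(u,\pi,w)$ a {\em global generalized solution} of \eqref{0} if $\bu(t)$ has mass $m$ for a.e.\ $t>0$, if $w=w_0-\int_0^tug(w)$ a.e., and if
\begin{equation}\label{weak}
 \int_0^\infty\!\!\io U\,(b\psi)_t+\io U_0b_0\psi(\cdot,0)=\int_0^\infty\!\!\io z\psi_x\qquad\mbox{for all }\psi\in C_0^\infty(\Omega\times[0,\infty)).
\end{equation}
If \eqref{int} holds, then $N=\emptyset$, and we omit $\pi$.
\end{defi}

The condition on $w$ means that $w=W(w_0,S)$. In particular,
\begin{equation}\label{SZ}
 Z=d\,B(w_0,S),\qquad \frac Zd\le S\le\frac{AZ}{d},\qquad b_t=bg(w)u\ge0,\qquad\io b_t\le Gm.
\end{equation}
Identity \eqref{weak} is equivalent to requiring that for a.e.\ $t>0$,
\begin{equation}\label{Zx}
 Z_x=bU-b_0U_0-\int_0^tb_tU\qquad\mbox{in }\mathcal D'(\Omega).
\end{equation}
The right-hand side is unchanged if the same function of $x$ is subtracted from $U$ and $U_0$. We call $t$ {\em regular} if $\bu(t)$ has mass $m$ and \eqref{Zx} holds; this includes $t=0$, with $\bu(0):=u_0$. A solution restarted at a regular time $\tau$ is a generalized solution with data $(\bu(\tau),w(\cdot,\tau))$.

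We shall repeatedly use that by Helly's theorem, a bounded sequence of nondecreasing functions which converges weakly also converges a.e.\ and in $L^1(\Omega)$.

\begin{lem}\label{basic}
For any generalized solution, $Z$ is continuous in $\bom\times[0,\infty)$, with a modulus of continuity depending only on $L,D$ and $m$. We have $|Z_x|\le m$, and $Z=0$ on $N\times[0,\infty)$. Moreover, $U(\cdot,t)\to U_0$ in $L^1(\Omega)$ as $t\searrow0$ along regular times.
\end{lem}

\begin{proof}
The right-hand side of \eqref{Zx} lies between $-mb$ and $mb$. Together with $\|Z(\cdot,t)-Z(\cdot,s)\|_1\le Dm|t-s|$, this gives the modulus of continuity. Since $\io\frac Zd\le mt$, $Z$ vanishes on $N$. Finally, \eqref{Zx} and \eqref{SZ} yield $\|b_0(U-U_0)-Z_x\|_1\le Gm^2t$. Hence the bounded functions $b_0(U-U_0)$ tend to zero weakly-$\star$ in $L^\infty(\Omega)$, and so does $U-U_0$.
\end{proof}

Let us compare this with \cite[Definition 2.1]{W}. There, a weak solution is a nonnegative pair such that $u$, $w_x$ and $duw_x$ are locally integrable and $w$ is locally bounded in $\bom\times[0,\infty)$, such that the initial value problem for $w$ holds weakly, and such that
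\begin{equation}\label{Wweak}
 -\int_0^\infty\!\!\io u\varphi_t-\io u_0\varphi(\cdot,0)=\int_0^\infty\!\!\io du\varphi_{xx}+\int_0^\infty\!\!\io duw_x\varphi_x
\end{equation}
for all $\varphi\in C_0^\infty(\bom\times[0,\infty))$ with $\varphi_x=0$ on $\pO$.

\begin{lem}\label{cons}
If $d\in C^0(\bom)\cap C^1(\{d>0\})$, $u_0\in L^1(\Omega)$ and $w_0\in W^{1,1}(\Omega)$, then each such weak solution is a generalized solution with $\pi=0$.
\end{lem}

\begin{proof}
Conservation of mass and the identity $w=W(w_0,S)$ are clear. Let $P:=d\cdot S$ and $I:=\int_0^tduw_x$. Taking $\varphi=\int_x^L\psi$ in \eqref{Wweak} shows that $P_x=U-U_0+I\in L^1(\Omega)$ for a.e.\ $t$.

In $\{d>0\}$ we have $b=\beta(x,P)$ and $Z=\int_0^P\beta(x,p)\,dp$, where $\beta(x,p):=e^{-W(w_0(x),p/d(x))}$. By the chain rule, $Z(\cdot,t)$ is locally absolutely continuous there, and
$\beta_x(x,P)P_t=b_xP_t-b_tP_x=-bI_t-b_tP_x$. Therefore,
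\[
 Z_x=bP_x+\int_0^t\beta_x(x,P)P_t=bP_x-\int_0^t(bI_t+b_tP_x)=b(U-U_0)-\int_0^tb_t(U-U_0),
\]
which is \eqref{Zx} in $\{d>0\}$. Next,
\[
 0\le P-Z=d\int_0^S\big(1-e^{-W(w_0,s)}\big)ds\le\frac{M}{\ug}\,d.
\]
Thus $P-Z$ extends continuously by zero to the null set $\{d=0\}$, and it has an integrable derivative on the complement. Hence $P-Z\in W^{1,1}(\Omega)$. So $Z(\cdot,t)\in W^{1,1}(\Omega)$, and \eqref{Zx} holds in $\Omega$.
\end{proof}

\subsection{Two properties of arbitrary solutions}

The first property is a version of the duality estimate of Pierre and Schmitt \cite{PS}.

\begin{lem}\label{L2}
If \eqref{int} holds, then each generalized solution satisfies
\[
 \int_0^T\!\!\io du^2\le Am^2\Big(\frac{DT}{L}+2L\Big)\qquad\mbox{for all }T>0.
\]
\end{lem}

\begin{proof}
Let $Y:=U-\frac{mx}{L}$, so that $|Y|\le m$ and $Y(\cdot,t)\in W_0^{1,1}(\Omega)$ for a.e.\ $t$. We subtract \eqref{Zx}, written for $Y$, at the times $t+h$ and $t$, and test with $Y(\cdot,t+h)$. Since $b$ is nondecreasing in time, Young's inequality gives
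\[
 \io\big(Z(\cdot,t+h)-Z(\cdot,t)\big)\Big(u(\cdot,t+h)-\frac mL\Big)\le\bigg[m^2\io b-\frac12\io bY^2\bigg]_t^{t+h}.
\]
We divide by $h$, integrate over $t\in(0,T)$ and let $h\searrow0$. Fatou's lemma shows that $\int_0^T\io zu\le\frac{Dm^2T}{L}+2m^2L$.
\end{proof}

The second property says that $Z$ can vanish at an accessible point only if mass is trapped there.

\begin{lem}\label{zero}
Let $x_0\in\bom$ satisfy $\io\frac{|x-x_0|}{d(x)}dx<\infty$, and suppose that a generalized solution fulfills $Z(x_0,T)=0$ for some $T>0$. Then $\pi(t)(\{x_0\})>0$ for all regular $t\in(0,T)$.

In particular, if \eqref{int} holds, then $\frac{w(\cdot,t)}{d}\in L^\infty(\Omega)$ for all $t>0$ and every generalized solution.
\end{lem}

\begin{proof}
{\em Step 1.} We claim that if $Z(x_1,T')=0$ for some $x_1\in\bom$ and $T'>0$, then $\bu(t)([0,x_1])$ and $\bu(t)([x_1,L])$ are nondecreasing on the set of regular $t\in[0,T')$. By reflection and restarting, it suffices to show that $U(x_1,t)\ge U_0(x_1)$ when $x_1<L$.

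Let $\hat U:=U-U_0(x_1)$, and let $\delta\ge0$ be the supremum of $-\hat U(x_1,t)$ over the regular $t\in[0,T')$. To the right of $x_1$ we have $\hat U\ge-\delta$ and $\hat U(\cdot,0)\ge0$. Since $Z(x_1,t)=0$ and $b-b_0\le(1-\frac1A)b$, it follows from \eqref{Zx} that for $x>x_1$,
\[
 0\le Z(x,t)\le\int_{x_1}^x\big(b\hat U+\delta(b-b_0)\big)\le\Big(\hat U(x,t)+\big(1-\tfrac1A\big)\delta\Big)\int_{x_1}^xb.
\]
Dividing by $\int_{x_1}^xb$ and letting $x\searrow x_1$, we find $\delta\le(1-\frac1A)\delta$. Hence $\delta=0$.

{\em Step 2.} Suppose that $\pi(T_1)(\{x_0\})=0$ for a regular $T_1\in(0,T)$. The two monotone quantities in Step 1 add up to $m+\bu(t)(\{x_1\})$. Taking $x_1=x_0$ and noting that $N\subset\{x_0\}$, we see that $\pi(t)=0$ for all regular $t\in(0,T_1]$.

Now let $x_1\in[x_0,L)$ and $T'\in(0,T_1]$ be such that $Z(x_1,T')=0$. Since there are no atoms at positive regular times $t<T'$, Step 1 implies that $U(x_1,t)=U_0(x_1)$ for these $t$. So \eqref{Zx} gives $Z_x\le\int_{x_1}^xu$ for $x>x_1$, and by \eqref{SZ},
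\[
 \int_0^tZ(x,s)\,ds\le A\int_{x_1}^x(x-y)\frac{Z(y,t)}{d(y)}\,dy\qquad\mbox{for }t\le T'.
\]
For $\phi:=\frac{Z}{x-x_1}\in[0,m]$ and $\Lambda(x):=A\int_{x_1}^x\frac{y-x_1}{d(y)}dy$, this yields
\[
 \int_0^t\phi(x,s)\,ds\le\int_{x_1}^x\phi(y,t)\Lambda'(y)\,dy.
\]
The two integral operators herein preserve order and commute. Iterating $n$ times and using that $\phi$ is nondecreasing in time, we obtain
\[
 \phi(x,t)\frac{(T'-t)^n}{n!}\le m\frac{\Lambda(x)^n}{n!}\qquad\mbox{for all $t<T'$ and }n\in\mathbb N.
\]
Hence $Z(x,t)=0$ whenever $0\le t\le T'-\Lambda(x)$.

{\em Step 3.} We apply this successively at $x_0,x_0+h,x_0+2h,\dots$. The total loss of time is at most $A\io\frac{\min\{|y-x_0|,h\}}{d(y)}dy$, which tends to zero with $h$. Arguing in the same way to the left of $x_0$, we conclude that $Z=0$, and hence $u=0$, in $\Omega\times(0,T_1)$. Since also $\pi=0$ there, this contradicts $m>0$.

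Under \eqref{int} we have $\pi=0$, so that $c:=\min_{\bom}Z(\cdot,t)>0$ for each $t>0$. Thus $\frac wd\le\frac Mde^{-\ug c/d}\le\frac{M}{\ug c}$.
\end{proof}

\subsection{Passing to the limit}

One compactness statement will serve for all our approximations. Only the values of $g$ on $[0,M]$ matter here.

\begin{lem}\label{comp}
Let $(u_n,w_n)$ be generalized solutions for data $(d_n,g_n,u_{0n},w_{0n})$ such that $\frac1{d_n}\in L^1(\Omega)$, $d_n\le D$, $0\le w_{0n}\le M$, $u_{0n}$ has mass $m$, and $g_n\in C^2([0,M])$ satisfies \eqref{g}. Suppose that $d_n\to d$, $w_{0n}\to w_0$ and $U_{0n}\to U_0$ a.e., that $g_n\to g$ uniformly on $[0,M]$, and that $\frac1{d_n}\to\frac1d$ in $L^1(K)$ for all compact $K\subset\bom\setminus N$.

Then there is a generalized solution $(u,\pi,w)$ of \eqref{0} such that along a subsequence, $z_n\wto z$ in $L^2_{loc}(\bom\times[0,\infty))$, and $S_n(\cdot,t)\to S(\cdot,t)$ and $w_n(\cdot,t)\to w(\cdot,t)$ a.e.\ in $\Omega$ for all $t>0$.
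\end{lem}

\begin{proof}
By Lemmas \ref{basic} and \ref{L2}, we may assume that $Z_n\to Z$ locally uniformly and that $z_n/\sqrt{d_n}\wto v$ in $L^2_{loc}(\bom\times[0,\infty))$. Then $z_n\wto z:=\sqrt d\,v$ and $Z=\int_0^tz$. Fatou's lemma gives $\io\frac Zd\le mt$, whence $Z=0$ on $N$. Define $S$ by $Z=d\,B(w_0,S)$, and let $w:=W(w_0,S)$ and $u:=S_t=\frac{e^wz}{d}$. The flows $W_n$ of $-g_n$ converge locally uniformly to $W$, so \eqref{SZ} yields the convergence of $S_n$ and $w_n$. On $N$ we have $u=0$ and $w=w_0$. For compact $K\subset\bom\setminus N$ and $T>0$,
\begin{equation}\label{wk}
 u_n=\frac{a_n}{\sqrt{d_n}}\cdot\frac{z_n}{\sqrt{d_n}}\wto u\qquad\mbox{in }L^1(K\times(0,T)),
\end{equation}
because the first factor converges strongly in $L^2$.

For $\phi\in C_0^1(\Omega)$, \eqref{Zx} and \eqref{SZ} show that the functions $t\mapsto\io b_nU_n\phi$ are uniformly Lipschitz continuous on the set of times which are regular for all $n$. After a diagonal extraction, $b_nU_n(\cdot,t)$ therefore converges weakly-$\star$ in $L^\infty(\Omega)$ for all such $t$, and so does $U_n(\cdot,t)$. Hence $u_n(\cdot,t)\,dx$ converges weakly-$\star$ to a measure $\bu(t)$ of mass $m$, and $U_n\to U$ a.e. By \eqref{wk}, for a.e.\ $t$ we have $\bu(t)=u(\cdot,t)\,dx+\pi(t)$, where $\pi(t)$ is the restriction of $\bu(t)$ to $N$.

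In \eqref{weak}, only the term containing $U_nb_{nt}\psi=U_nb_ng_n(w_n)u_n\psi$ needs comment. Its integral over $K\times(0,T)$ converges by \eqref{wk} and Egorov's theorem. The remainder is controlled by
\[
 \int_0^T\!\!\int_{\Omega\setminus K}b_{nt}=\int_{\Omega\setminus K}\big(b_n(\cdot,T)-b_{0n}\big)\to\int_{\Omega\setminus K}\big(b(\cdot,T)-b_0\big)\le|\Omega\setminus(K\cup N)|,
\]
which can be made arbitrarily small.
\end{proof}

\section{Regularized problems}\label{S3}

In Sections \ref{S3}--\ref{S6} we assume \eqref{int}. Let $\Hn$ be the Neumann heat semigroup on $\Omega$ at time $\frac1n$. It preserves order, constants and integrals. We define $d_n$ by
\[
 \frac1{d_n}:=\Hn\frac1d.
\]
Then $d_n\le D$ is smooth and positive, $d_{nx}=0$ on $\pO$, $A\io\frac1{d_n}=R$, and $\frac1{d_n}\to\frac1d$ in $L^1(\Omega)$. Mollifying $\frac{g(s)}{s}$, we also choose $g_n\in C_0^\infty(\R)$ which satisfy \eqref{g} and converge to $g$ uniformly on $[0,M]$.

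{\em In this section and the next, $d$ and $g$ stand for $d_n$ and $g_n$.} We call $u_0,w_0\in C^\infty(\bom)$ {\em admissible} if $u_0>0$, $\io u_0=m$, $0\le w_0\le M$, and $u_{0x}=w_{0x}=0$ on $\pO$. The constants in the statements below depend neither on $n$ nor on the admissible data.

\subsection{Local existence}

The regularized problems can be written as semilinear equations.

\begin{lem}\label{loc}
For admissible data there is a maximal $T_{max}\in(0,\infty]$ such that
\begin{equation}\label{zeq}
 (\rho z)_t=(az_x)_x,\qquad w_t=-\rho zg(w),\qquad z_x|_{\pO}=0
\end{equation}
has a solution on $[0,T_{max})$ with these data, with $z\in C^0([0,T_{max});C^1(\bom))$ and with $z_{xx}$, $z_t$, $z_{xt}$ continuous for $t>0$. We have $z>0$ and $0\le w\le w_0$, and $\min_{\bom}z(\cdot,t)$ is nondecreasing. If $T_{max}<\infty$, then $z$ is unbounded in $W^{1,2}(\Omega)$.

If the data depend smoothly on a parameter $\lambda$, then $(t,\lambda)\mapsto z\in C^1(\bom)$ is smooth for $t>0$, and $\partial_\lambda z$ is continuous up to $t=0$.
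\end{lem}

\begin{proof}
Let $\Phi(x,\xi)$ be the smooth function on $\bom\times\R$ solving $\Phi_\xi=-e^\Phi g(\Phi)/d(x)$ with $\Phi(x,0)=w_0(x)$. With $w=\Phi(x,Z)$, problem \eqref{zeq} becomes
\begin{equation}\label{semi}
 z_t=dz_{xx}+d\,(\Phi_x+\Phi_\xi Z_x)z_x-\Phi_\xi z^2,\qquad Z_t=z.
\end{equation}
The Neumann realization $\mathcal A$ of $1-d\partial_x^2$ is self-adjoint in $L^2(\Omega;\frac{dx}{d})$, and $D(\mathcal A^{7/8})\hookrightarrow C^1(\bom)$. The lower-order terms in \eqref{semi} define a map from $D(\mathcal A^{7/8})\times W^{1,2}(\Omega)$ to $L^2(\Omega)\times W^{1,2}(\Omega)$ which is smooth, also in $\lambda$, and bounded on bounded sets. Local existence, extensibility of solutions bounded in the former space, and smooth dependence on $(t,\lambda)$ thus follow from the theory of semilinear sectorial equations (\cite[Sections 3.3 and 3.4]{Hen}). Continuity of $z_{xx}$ is then read off from \eqref{semi}.

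If $z$ is bounded in $W^{1,2}(\Omega)$ on a finite time interval, then so is $Z$, and the lower-order terms are bounded by $C(1+\|\mathcal A^{7/8}z\|_2)$. The singular Gronwall inequality then bounds $\|\mathcal A^{7/8}z\|_2$.

The maximum principle gives $z>0$. Hence $0\le w\le w_0$ and $\Phi_\xi\le0$, and a second application shows that $\min z$ is nondecreasing.
\end{proof}

\subsection{Instantaneous smoothing and global existence}

For convex $F\in W^{2,\infty}_{loc}((0,\infty))$, \eqref{zeq} implies
\begin{equation}\label{F}
 \frac{d}{dt}\io\rho F(z)+\io aF''(z)z_x^2=\io\rho_t\big(F(z)-zF'(z)\big).
\end{equation}
Here $\rho_t\le0$, $\io\rho\le R$, and consequently $\int_0^t\io|\rho_t|\le R$. We first use the sign of $\rho_t$ to bound $z$ from below.

\begin{lem}\label{low}
We have $z\ge\frac mRe^{-2LR/t}$ in $\bom\times(0,T_{max})$.
\end{lem}

\begin{proof}
Let $c:=\frac mR$ and $\ell:=(\ln\frac cz)_+$. Since $\io\rho z=m$, the function $\ell(\cdot,t)$ has a zero, so that $\|\ell\|_\infty^2\le L\io\ell_x^2$. We take $F(z):=\ln\frac cz-1+\frac zc$ for $z\le c$ and $F(z):=0$ otherwise. Then $0\le F(z)\le\ell$, $F(z)-zF'(z)=\ell$ and $F''(z)z_x^2=\ell_x^2$. Hence $y:=\io\rho F(z)$ satisfies
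\[
 y'\le-\frac1L\|\ell\|_\infty^2\le-\frac{y^2}{LR^2},
\]
and so $y(t)\le\frac{LR^2}{t}$. As $\|\ell(\cdot,t)\|_\infty$ is nonincreasing, $\frac t{2L}\|\ell(\cdot,t)\|_\infty^2\le y(\frac t2)\le\frac{2LR^2}{t}$.
\end{proof}

Through the equation for $w$, the lower bound leads to upper bounds.

\begin{lem}\label{up}
We have $T_{max}=\infty$, and for each $\tau>0$ there is $C(\tau)>0$ such that
\begin{equation}\label{H1}
 \|z(\cdot,t)\|_{W^{1,2}(\Omega)}^2+\int_t^{t+1}\!\!\io\frac{z_t^2}{d}\le C(\tau)\qquad\mbox{for all }t\ge\tau.
\end{equation}
If $\|\frac{w_0}{d}\|_\infty+\io du_0^2\le K$, then moreover $\int_0^T\io z_x^2\le C(K,T)$ for all $T>0$.
\end{lem}

\begin{proof}
For $t\ge\tau$, Lemma \ref{low} gives $S\ge\frac{c(\tau)}{d}$ with some $c(\tau)>0$. Hence $\frac wd\le\frac{M}{\ug c(\tau)}$ and
\begin{equation}\label{wt}
 |w_t|\le A\og\,\frac wd\,z\le c_1z.
\end{equation}
Let $y:=\io\rho z^2=\io uz\le m\|z\|_\infty$ and $\mathcal E:=\io az_x^2$. By \eqref{F},
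\[
 y'+2\mathcal E=\io uz|w_t|\le c_1m\|z\|_\infty^2.
\]
Since $\io z\le Dm$, Ehrling's lemma gives $\|z\|_\infty^2\le\eta\mathcal E+C(\eta)$ for each $\eta>0$. Therefore,
\begin{equation}\label{y}
 y'+y^2+\mathcal E\le c_2\qquad\mbox{for }t\ge\tau.
\end{equation}
This bounds $y(t)$ for $t\ge2\tau$, and $\int_{t-\tau}^t\mathcal E$ for $t\ge3\tau$. Next we multiply $\rho z_t+\rho zw_t=(az_x)_x$ by $z_t$. As $a_t\le0$, we obtain
\[
 \mathcal E'+\io\rho z_t^2\le\io\rho z^2w_t^2\le c_1^2\|z\|_\infty^2\,y\le c_3(1+\mathcal E)\qquad\mbox{for }t\ge2\tau.
\]
By the uniform Gronwall lemma, $\mathcal E$ is bounded on $[3\tau,T_{max})$. As $\tau$ is arbitrary, $T_{max}=\infty$ and \eqref{H1} follows. Under the additional hypothesis, \eqref{wt} and \eqref{y} hold for all $t>0$ with constants depending on $K$, and $y(0)\le K$.
\end{proof}

\section{An interaction functional}\label{S4}

\subsection{An $L^1$ estimate for Wronskians}

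The following inequality needs no pointwise control of $z$, and is therefore useful down to $t=0$. For $\kappa=0$, the functional $Q$ is the one from \cite{BiBr}. The weight is chosen so as to localize near the diagonal without producing derivatives of $d$ or $w$.

\begin{lem}\label{wr}
Let $\zeta\in C^0(\bom\times[0,\infty))\cap C^{2,1}(\bom\times(0,\infty))$ solve $(\rho\zeta)_t=(a\zeta_x)_x+f$ with $\zeta_x=0$ on $\pO$, and let $\kappa\ge0$. Then there is a continuous function $Q\ge0$ on $[0,\infty)$, locally Lipschitz continuous for $t>0$, such that $Q(0)\le mR\|\zeta(\cdot,0)\|_\infty$ and, for a.e.\ $t>0$,
\begin{equation}\label{Q}
 Q'+\frac12\io|ua\zeta_x-J\rho\zeta|\le2\kappa^2DQ+m\sup_{x\in\Omega}\io e^{-\kappa|x-y|/A}|f(y,t)|\,dy.
\end{equation}
\end{lem}

\begin{proof}
We suppress $t$. On $\Delta:=\{0<x<y<L\}$ let
\[
 \Theta(x,y):=z(x)\zeta(y)-z(y)\zeta(x),\qquad
 k(x,y):=e^{-\kappa\int_0^Lb}\cosh\Big(\kappa\int_0^xb\Big)\cosh\Big(\kappa\int_y^Lb\Big),
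\]
and
\[
 Q:=\iint_\Delta k\,\rho(x)\rho(y)\,|\Theta|.
\]
The weight satisfies
\[
 k\le e^{-\kappa(y-x)/A},\qquad k(x,x)\ge\tfrac14,\qquad k_x(0,y)=k_y(x,L)=0,\qquad k_t\le0,
\]
the last because $b_t\ge0$ and $\tanh\le1$. The bound for $Q(0)$ follows from $k\le1$. Since $ab=1$ and $b\le D\rho$, we also have
\[
 (a(x)k_x)_x=\kappa^2b(x)k\le\kappa^2D\rho(x)k,\qquad(a(y)k_y)_y=\kappa^2b(y)k\le\kappa^2D\rho(y)k.
\]
The function $\Theta$ vanishes on the diagonal, satisfies $\Theta_x(0,y)=\Theta_y(x,L)=0$, and solves
\begin{equation}\label{Th}
 \big(\rho(x)\rho(y)\Theta\big)_t=\rho(y)\big(a(x)\Theta_x\big)_x+\rho(x)\big(a(y)\Theta_y\big)_y+u(x)f(y)-u(y)f(x).
\end{equation}
Fix $x<x'<L$, and let $j(s):=\sqrt{s^2+\eta^2}$. Two integrations by parts and $j''\ge0$ give
\[
 \int_{x'}^Lkj'(\Theta)(a\Theta_y)_y\,dy\le\Big(-kj'(\Theta)a\Theta_y+ak_yj(\Theta)\Big)\Big|_{y=x'}+\int_{x'}^Lj(\Theta)(ak_y)_y\,dy.
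\]
Letting first $\eta\searrow0$ and then $x'\searrow x$, we obtain
\[
 \int_x^Lk\sgn(\Theta)(a\Theta_y)_y\,dy\le-\frac14a(x)|\Theta_y(x,x)|+\kappa^2D\int_x^Lk\rho(y)|\Theta|\,dy.
\]
The analogous inequality holds for the integral over $x\in(0,y)$ with $y$ fixed. On the diagonal,
\[
 \rho a|\Theta_x|=\rho a|\Theta_y|=|ua\zeta_x-J\rho\zeta|.
\]
Multiplying \eqref{Th} by $k\sgn\Theta$ and integrating over $\Delta$ thus yields \eqref{Q}.
\end{proof}

A first consequence is a bound for the flux.

\begin{lem}\label{J}
We have $\int_0^\infty\io\rho|J|\le4mR$.
\end{lem}

\begin{proof}
Take $\zeta\equiv1$, $f=\rho_t$ and $\kappa=0$ in Lemma \ref{wr}.
\end{proof}

\subsection{The linearized problem}

We now consider admissible data depending smoothly on $\lambda\in[0,1]$, and denote $\partial_\lambda$ by a dot.

\begin{lem}\label{lin}
Suppose that $\dot w_0=-g(w_0)\sigma_0$ with some $\sigma_0\in C^\infty(\bom)$. Then $\sigma:=\sigma_0+\dot S$ satisfies
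\[
 \|\sigma(\cdot,t)\|_1\le Ce^{Ct}\big(\|\dot U_0\|_1+\|d\sigma_0\|_\infty\big)\qquad\mbox{for all }t>0.
\]
\end{lem}

\begin{proof}
Both $\dot w$ and $-g(w)\sigma$ solve the linear equation $v_t=-ug'(w)v-\dot ug(w)$ with the same initial value, so they coincide. Hence $\dot b=bg(w)\sigma$. Together with $b_t=bg(w)u$ and $\sigma_t=\dot u$, this gives
\[
 \dot z=d\,(b\dot u+\dot bu)=\Big(\frac\sigma\rho\Big)_t.
\]
Differentiating $bU_t=z_x$ with respect to $\lambda$ and using $U_t=J$, we find
\[
 (b\dot U)_t=\dot z_x+E,\qquad\mbox{where }E:=bg(w)\,(u\dot U-J\sigma).
\]
We now define
\[
 \zeta_0(x):=\int_0^xb_0\dot U_0,\qquad r:=\zeta_0-\frac{\sigma_0}{\rho_0}+\int_0^t\!\!\int_0^xE,\qquad\zeta:=\frac\sigma\rho+r.
\]
Then $\zeta(\cdot,0)=\zeta_0$ and $\zeta_{xt}=(b\dot U)_t$, so that $a\zeta_x=\dot U$. This vanishes on $\pO$ because the mass does not depend on $\lambda$. Consequently,
\begin{equation}\label{zeta}
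 (\rho\zeta)_t=(a\zeta_x)_x+(\rho r)_t\qquad\mbox{and}\qquad u\dot U-J\sigma=(ua\zeta_x-J\rho\zeta)+J\rho r.
\end{equation}
Let $p(t):=\|r(\cdot,0)\|_\infty+\int_0^t\io|E|$. Then $|r|\le p$ and $|(\rho r)_t|\le|\rho_t|p+\rho p'$, and the second identity in \eqref{zeta} shows that
\[
 \frac{p'}{G}\le\io|ua\zeta_x-J\rho\zeta|+p\io\rho|J|.
\]
Since the functions $\frac1{d_n}$ are equi-integrable, we can fix $\kappa$, independently of $n$, so large that
\[
 m\sup_{x\in\Omega}\io e^{-\kappa|x-y|/A}\frac{A}{d(y)}\,dy\le\frac1{4G}.
\]
Lemma \ref{wr} with $f=(\rho r)_t$ then implies that
\[
 \Big(Q+\frac p{4G}\Big)'\le2\kappa^2DQ+\Big(\frac12\io\rho|J|+m\io|\rho_t|\Big)p.
\]
By Lemma \ref{J}, the integral of the last bracket over $(0,\infty)$ is at most $3mR$. Since $\|\zeta_0\|_\infty\le\|\dot U_0\|_1$ and $p(0)\le\|\dot U_0\|_1+\|d\sigma_0\|_\infty$, Gronwall's lemma gives
\[
 p(t)\le Ce^{2\kappa^2Dt}\big(\|\dot U_0\|_1+\|d\sigma_0\|_\infty\big).
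\]
Finally, testing the first identity in \eqref{zeta} with $\sgn\zeta$ yields $\io\rho|\zeta|\le R\|\zeta_0\|_\infty+2Rp$. As $\sigma=\rho(\zeta-r)$, the claim follows.
\end{proof}

\section{Existence and uniqueness. Proof of Theorem \ref{T1}}

From now on, $d$ and $g$ again denote the original coefficients.

\subsection{Construction of a solution}

Let us call initial data {\em tame} if $\frac{w_0}{d}\in L^\infty(\Omega)$ and $u_0$ is a function with $\io du_0^2<\infty$. The estimates of the last two sections pass to the limit as follows.

\begin{lem}\label{ex}
There is a generalized solution which has all the properties listed in Theorem \ref{T1} up to and including \eqref{flux}, except possibly uniqueness. Its function $z$ is continuous in $\bom\times(0,\infty)$ and satisfies \eqref{H1} as well as $z\ge\frac mRe^{-2LR/t}$. If the data are tame, then $J\in L^2_{loc}(\bom\times[0,\infty))$.
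\end{lem}

\begin{proof}
The data $u_{0n}:=\Hn u_0$ and $w_{0n}:=d_n\Hn\frac{w_0}{d}$ are admissible, and along a subsequence the hypotheses of Lemma \ref{comp} hold. Let $(u,w)$ be the resulting solution. By \eqref{H1} and the Arzel\`a--Ascoli theorem, $z_n\to z$ locally uniformly in $\bom\times(0,\infty)$. By lower semicontinuity, $z$ inherits the bounds from Lemmas \ref{low} and \ref{up}, and Lemma \ref{J} gives $z_x\in L^1(\Omega\times(0,\infty))$. In the tame case we use here that $\|\frac{w_{0n}}{d_n}\|_\infty\le\|\frac{w_0}{d}\|_\infty$, and that $d_nu_{0n}^2\le\Hn(du_0^2)$ by the Cauchy--Schwarz inequality.

It follows that $u=\rho z\in C^0((0,\infty);L^1(\Omega))$ and that all times are regular. Identity \eqref{Zx} now says that $bU=b_0U_0+\int_0^t(b_tU+z_x)$, that is,
\begin{equation}\label{UJ}
 U=U_0+\int_0^tJ.
\end{equation}
This gives \eqref{flux} and the weak-$\star$ convergence to $u_0$.

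Finally, let $u_0\in L^1(\Omega)$. Approximating $F(z)=(z-k)_+$ in \eqref{F} and letting $n\to\infty$, we find that for all $k>0$,
\[
 \io\big(u(\cdot,t)-k\rho_0\big)_+\le\io(u_0-k\rho_0)_++k\io\big(\rho_0-\rho(\cdot,t)\big).
\]
The first term on the right tends to zero as $k\to\infty$, and for fixed $k$ the second does as $t\searrow0$. Hence $(u(\cdot,t_j))_j$ is equi-integrable whenever $t_j\searrow0$, and the convergence is weak in $L^1(\Omega)$.
\end{proof}

\subsection{Uniqueness for tame data}

Let $V:=\{f\in W_0^{1,1}(\Omega)\mid\io df_x^2<\infty\}$, normed by $\|\sqrt df_x\|_2$. Since $|f(x)-f(y)|^2\le|\int_x^y\frac1d|\cdot\io df_x^2$, the space $V$ is compactly embedded into $C^0(\bom)$. By Ehrling's lemma,
\begin{equation}\label{ehr}
 \|f\|_\infty^2\le\eta\io df_x^2+C(\eta)\|f\|_2^2\qquad\mbox{for all $f\in V$ and }\eta>0.
\end{equation}
The following energy inequality relies only on the monotonicity of $b$. It will be used again in Section \ref{S6}.

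\begin{lem}\label{en}
Let $b$ belong to a generalized solution. Suppose that $f\in L^2((0,T);V)$, $f_0\in L^2(\Omega)$, $\frac h{\sqrt d}\in L^2(\Omega\times(0,T))$ and $q\in L^2((0,T);L^1(\Omega))$ satisfy $bf=b_0f_0+\int_0^t(h_x+q)$ in $\mathcal D'(\Omega)$ for a.e.\ $t$. Then
\[
 \io bf^2(\cdot,t)\le\io b_0f_0^2+2\int_0^t\!\!\io(qf-hf_x)\qquad\mbox{for a.e.\ }t\in(0,T).
\]
\end{lem}

\begin{proof}
For negative times let $f=f_0$, $b=b_0$ and $h=q=0$. For $\eta>0$ and a.e.\ $s$, the equation shows that $\int_{s-\eta}^sh\in W^{1,1}(\Omega)$, so its increment over $(s-\eta,s)$ may be tested with $f(\cdot,s)$. As $b$ is nondecreasing,
\[
 2f(s)\big((bf)(s)-(bf)(s-\eta)\big)\ge(bf^2)(s)-(bf^2)(s-\eta).
\]
It remains to divide by $\eta$, integrate over $s\in(0,t)$, and let $\eta\searrow0$.
\end{proof}

We can now compare an arbitrary solution with the one constructed above.

\begin{lem}\label{tame}
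For tame data, the generalized solution is unique.
\end{lem}

\begin{proof}
Let $(u_1,w_1)$ be any generalized solution, and let $(u_2,w_2)$ be the one from Lemma \ref{ex}. We fix $T>0$ and write $f:=U_1-U_2$ and $\delta(t):=\|(Z_1-Z_2)(\cdot,t)\|_\infty$. By Lemma \ref{L2}, $f\in L^2((0,T);V)$. From \eqref{Zx} for the first solution and \eqref{UJ} for the second,
\begin{equation}\label{diff}
 b_1f=(Z_1-Z_2)_x+\int_0^tq,\qquad\mbox{where }q:=b_{1t}f-(b_1-b_2)J_2.
\end{equation}
By \eqref{SZ}, $|b_1-b_2|\le\og w_0|S_1-S_2|\le\og A\|\frac{w_0}{d}\|_\infty\delta$, and hence $\|q\|_1\le Gm\|f\|_\infty+C\delta\|J_2\|_2$.

The continuous function $Z_1-Z_2$ has the same sign as $S_1-S_2$, whose integral over $\Omega$ vanishes. It therefore has a zero at each time. Since $J_2\in L^2(\Omega\times(0,T))$, \eqref{diff} implies that
\[
 \delta^2(t)\le\|(Z_1-Z_2)_x(\cdot,t)\|_1^2\le C\|f(\cdot,t)\|_2^2+C\int_0^t\big(\|f\|_\infty^2+\delta^2\big).
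\]
On the other hand, we apply Lemma \ref{en} with $f_0=0$ and $h=z_1-z_2=db_1f_x+du_2(b_1-b_2)$. With Young's inequality this gives
\[
 \|f(\cdot,t)\|_2^2+\int_0^t\!\!\io df_x^2\le C\int_0^t\|f\|_\infty^2+C\int_0^t\Big(\|J_2\|_2+\io du_2^2\Big)\big(\delta^2+\|f\|_2^2\big).
\]
We combine these inequalities and absorb the terms containing $\|f\|_\infty^2$ by \eqref{ehr}. Then the bounded function $y:=\delta^2+\|f\|_2^2$ satisfies $y(t)\le\int_0^t\vartheta y$ for a.e.\ $t$, with some $\vartheta\in L^1((0,T))$. Hence $y=0$.
\end{proof}

\subsection{General data}

Every solution is tame at almost every positive time, and Lemma \ref{lin} bridges the remaining initial layer.

\begin{proof}[Proof of Theorem \ref{T1}]
In view of Lemma \ref{ex}, it suffices to prove \eqref{lip} for any two generalized solutions $(u_i,w_i)$, $i\in\{1,2\}$, with the same $w_0$ and the same mass. Uniqueness then follows.

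Let $\tau>0$ be regular for both solutions and such that $\io du_i^2(\cdot,\tau)<\infty$ for $i\in\{1,2\}$. By Lemma \ref{L2}, this holds for a.e.\ $\tau$. By Lemma \ref{zero}, the data $(u_i(\cdot,\tau),w_i(\cdot,\tau))$ are tame. For $\lambda\in[0,1]$ let
\begin{gather*}
 u_{0n}^\lambda:=\Hn\big((1-\lambda)u_1(\cdot,\tau)+\lambda u_2(\cdot,\tau)\big),\qquad
 s_n^\lambda:=\Hn\big((1-\lambda)S_1(\cdot,\tau)+\lambda S_2(\cdot,\tau)\big),\\
 w_{0n}^\lambda:=W_n(\Hn w_0,s_n^\lambda),
\end{gather*}
where $W_n$ is the flow of $-g_n$. These data are admissible, and Lemma \ref{lin} applies with $\sigma_0=\Hn(S_2-S_1)(\cdot,\tau)$. Since $\Hn$ preserves order, $\|d_n\sigma_0\|_\infty\le\|d(S_2-S_1)(\cdot,\tau)\|_\infty$. Moreover, $\|\dot U_{0n}\|_1\to\|(U_2-U_1)(\cdot,\tau)\|_1$ as $n\to\infty$, and $\sigma=\partial_\lambda(s_n^\lambda+S_n^\lambda)$.

For $\lambda=0$ and $\lambda=1$, the data converge along a subsequence to $(u_i(\cdot,\tau),w_i(\cdot,\tau))$ with $i=1$ and $i=2$, respectively. By Lemmas \ref{comp} and \ref{tame}, $s_n^\lambda+S_n^\lambda(\cdot,t)$ then converges a.e.\ to $S_i(\cdot,\tau+t)$ along a further subsequence. Integrating the estimate of Lemma \ref{lin} over $\lambda$ and using Fatou's lemma, we obtain
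\[
 \|(S_2-S_1)(\cdot,\tau+t)\|_1\le Ce^{Ct}\Big(\|(U_2-U_1)(\cdot,\tau)\|_1+\|d(S_2-S_1)(\cdot,\tau)\|_\infty\Big),
\]
with $C$ independent of $\tau$.

Now let $\tau\searrow0$. By Lemma \ref{basic}, $U_i(\cdot,\tau)$ converges in $L^1(\Omega)$ to its initial value, and $\|d\,S_i(\cdot,\tau)\|_\infty\le A\|Z_i(\cdot,\tau)\|_\infty\to0$. Since $|w_1-w_2|\le G|S_1-S_2|$, this proves \eqref{lip}.
\end{proof}

\section{Stabilization. Proof of Theorem \ref{T2}}\label{S6}

We first show that exponential decay of $\frac wd$ is passed on to $du-\mu_\infty$.

\begin{lem}\label{dec}
Let $\alpha>0$, and suppose that $\|\frac{w(\cdot,t)}{d}\|_\infty\le Ce^{-\alpha t}$ for all $t\ge1$. Then \eqref{rate} holds with $\alpha$ in place of $\nu$.
\end{lem}

\begin{proof}
We begin with the inequality
\begin{equation}\label{poi}
 \lambda_1\io f^2\le\io df_x^2\qquad\mbox{for all }f\in V.
\end{equation}
Indeed, if $\phi_x=f$ and $\io\frac\phi d=0$, then $\io f^2=-\io\phi f_x\le\lambda_1^{-1/2}\|f\|_2\|\sqrt df_x\|_2$.

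For $t\ge1$, $z$ is bounded by \eqref{H1}, and so $\|w_t\|_\infty\le Ce^{-\alpha t}$. By \eqref{UJ}, $J=\int_0^xu_t$ with $u_t=\rho z_t+\rho zw_t$. Hence \eqref{H1} and conservation of mass show that $J\in L^2_{loc}([1,\infty);V)$. Since $(bJ)_t=(z_t)_x$, we may apply Lemma \ref{en} with $f=J$, $h=z_t$ and $q=0$, starting from almost any time.

Consequently, $\mathcal E:=\io bJ^2=\io az_x^2$ satisfies, in the sense of distributions on $(1,\infty)$,
\[
 \mathcal E'\le-2\io\frac{J_x^2}{\rho}+2\io J_xzw_t\le-2(1-\eps)\lambda_1e^{-\|w\|_\infty}\mathcal E+\frac C\eps e^{-2\alpha t}.
\]
Here we have used Young's inequality and \eqref{poi}, and $\eps=\eps(t)\in(0,1]$ is any continuous function. The factor $e^{-\|w\|_\infty}$ changes the integrating factor only by a bounded amount, because $\int_1^\infty\|w\|_\infty<\infty$.

If $\alpha<\lambda_1$, we take a constant $\eps$ with $(1-\eps)\lambda_1>\alpha$ and obtain $\mathcal E\le Ce^{-2\alpha t}$. If $\alpha>\lambda_1$, the choice $\eps=t^{-2}$ gives $\mathcal E\le Ce^{-2\lambda_1t}$. If $\alpha=\lambda_1$, then $\eps=\frac1{2(1+\lambda_1)t}$ gives $\mathcal E\le Ct^2e^{-2\lambda_1t}$.

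Finally, $\bar z:=m/\io\rho$ is a weighted mean of $z$, so that $\|z-\bar z\|_\infty\le\sqrt{L\mathcal E}$. By continuity of $z$, the resulting bound holds for all $t\ge1$. As $|\bar z-\mu_\infty|+\|du-z\|_\infty\le C\|w\|_\infty\le Ce^{-\alpha t}$, the proof is complete.
\end{proof}

Applying this twice identifies the rates.

\begin{proof}[Proof of Theorem \ref{T2}]
The lower bound for $z$ gives $S\ge\frac{ct}{d}$ for $t\ge1$, with some $c>0$. Hence $\frac wd\le\frac Mde^{-\ug ct/d}\le Ce^{-\ug ct/(2D)}$. By Lemma \ref{dec}, $\|du-\mu_\infty\|_\infty$ is integrable over $(1,\infty)$. Since $d\,S(\cdot,1)\le AZ(\cdot,1)$ is bounded, it follows that
\[
 |d\,S-\mu_\infty t|\le C\qquad\mbox{for all }t\ge1.
\]
Because $|\frac{g(s)}{s}-g'(0)|\le Cs$ on $(0,M]$ and $\int_0^\infty W(\xi,s)\,ds\le\frac M\ug$, we also have $|\ln\frac w{w_0}+g'(0)S|\le C$ in $\{w_0>0\}$. As $d$ is bounded, these two estimates prove \eqref{wrate}.

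If $w_0\not\equiv0$, then \eqref{wrate} and $\frac1de^{-1/d}\le1$ show that $\|\frac wd\|_\infty\le Ce^{-\nu t}$ for large $t$, and hence for all $t\ge1$. So \eqref{rate} follows from Lemma \ref{dec} with $\alpha=\nu$. If $w_0\equiv0$, we take any $\alpha>\lambda_1$.
\end{proof}

\section{Instantaneous blow-up and concentration. Proofs of Theorems \ref{T3} and \ref{T4}}\label{S7}

Thanks to uniqueness, the pointwise bounds in the integrable case are already contained in our construction.

\begin{proof}[Proof of Theorem \ref{T3}]
The solution is the one from Lemma \ref{ex}. Since $z\le du\le Az$, \eqref{two} follows from the lower bound for $z$ and from \eqref{H1}.
\end{proof}

In the non-integrable case, the behavior is determined by the fact that $Z$ is Lipschitz continuous in $x$ and vanishes on $N$.

\begin{proof}[Proof of Theorem \ref{T4}]
Existence follows on applying Theorem \ref{T1} to $d+\frac1n$ and then using Lemma \ref{comp}. For an arbitrary generalized solution, Lemma \ref{basic} and \eqref{SZ} give
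\begin{equation}\label{dist}
 Z\le m\dist(\cdot,N)\qquad\mbox{and}\qquad S\le\frac{Am\dist(\cdot,N)}{d}\qquad\mbox{for all }t>0.
\end{equation}
Since $w\ge w_0e^{-\og S}$, this proves (ii).

The functions $Z$, $b$ and $\int_0^tb_tU$ are bounded and nondecreasing in $t$, and hence converge as $t\to\infty$. By \eqref{Zx}, $bU$ converges weakly-$\star$ in $L^\infty(\Omega)$ along regular times, and therefore so does $U$. Thus $\bu(t)$ converges weakly-$\star$ to a measure $\pi_\infty$ of mass $m$. If $0\le\phi\in C^0(\bom)$ is supported in $\bom\setminus N$, then $\int_0^\infty\io u\phi\le AmL\io\frac\phi d<\infty$ by \eqref{dist}, so that $\langle\pi_\infty,\phi\rangle=0$. This proves (i).

Under the hypothesis of (iii), $N=\{x_0\}$. Hence $Z(x_0,T)=0$ for all $T>0$, and Lemma \ref{zero} applies.
\end{proof}

\end{document}
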